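\documentclass[prd,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dds}{\frac{\mathrm{d}}{\mathrm{d}s}}

\begin{document}
\title{Self-forces on extended charges with arbitrary internal dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive equations of motion for a small classical charge in flat spacetime without assuming that its interior changes slowly. The body is required to have size and mass of order $\ep$, to satisfy the dominant energy condition, and to lose no more than $O(\ep^2)$ of its mass. Its shape, self-energy and currents are otherwise unrestricted, and may vary arbitrarily fast. The center of mass and spin are shown to obey the usual dipole equations with the reduced-order Lorentz-Dirac force, together with one extra term. This is a recoil due to internally generated radiation. It is bounded by the rest mass which the body loses, after allowing for the work done on its dipole moment. A single scalar condition therefore suffices to recover the standard equations. The remaining errors are $O(\ep^{5/2})$, compared with $O(\ep^2)$ for the self-force. Exact solutions are constructed which show that neither this exponent nor the bound on the recoil can be improved.
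\end{abstract}

\maketitle

\section{Introduction}

The force that a classical charge exerts on itself has been calculated many times since the work of Abraham \cite{Abraham} and Lorentz \cite{Lorentz}. For a particle with charge $q$, 4-velocity $u$ and 4-acceleration $a$, the standard answer is the Lorentz-Dirac force \cite{Dirac}
\begin{equation}
\tfrac23 q^2\big[\dot a+(a\cdot a)u\big]. \label{LD}
\end{equation}
It is normally used in the reduced-order form of Landau and Lifshitz \cite{LL}, where $a$ is replaced by the value given by the Lorentz force. The early derivations treated points or rigid spheres. They left open how far the result applies to matter which deforms, rotates and carries currents.

Harte \cite{Harte06} studied this question using Dixon's multipole formalism \cite{Dixon}. He allowed arbitrary shapes, but recovered (\ref{LD}) only after restricting the self-energy, the dipole moment, the coupling between charge and current densities, and the position of the center of electromagnetic mass. Most of these restrictions were later traced to the choice of momenta. The self-force takes a universal form once the self-field is included in them. This was shown by Harte \cite{Harte09}, and by Gralla, Harte and Wald \cite{GHW} in a limit where the size, mass and charge shrink together. Moxon and Flanagan \cite{MF} carried that limit to the next order.

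All of these calculations assume that the interior evolves slowly. In \cite{Harte06}, the retarded field is expanded in the light-crossing time, and this step is explicitly left unjustified. In \cite{GHW,MF}, the rescaled sources are smooth functions of time, of the size $\ep$, and of position divided by $\ep$. Internal timescales then remain fixed as the body shrinks, although the natural periods of a real object ordinarily shrink with it. The exact laws in \cite{Harte09} need such an assumption before (\ref{LD}) can be extracted from them. Slow motion can be proven for a rigid semirelativistic model \cite{KS}. Geroch and Weatherall \cite{GW} instead replace assumptions on the internal structure by an energy condition, but the self-force vanishes in their limit.

Here we remove the slow-motion assumption while keeping the self-force. Some new term must then appear, since a body can propel itself by shining light in one direction \cite{Kinnersley}. We show that this is the only way in which the standard equations can fail. The extra force is $-K^a$, where $K^a$ is future-directed and causal. Its energy component therefore bounds the others, and that component can be read off from the body's mass.

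Several of our tools are familiar. Momenta are defined on future light cones, as in \cite{MF}. For point charges, it is known that (\ref{LD}) can be obtained by balancing radiated momentum and angular momentum \cite{Teitelboim,Lopez}. Radiation reaction and rocket terms also appear together in truncated expansions at null infinity \cite{AKN}. The idea that an energy condition suppresses high multipoles is found in \cite{GW}. What is new here is a set of estimates which control the self-field using only its energy, with no bounds on derivatives of the sources, and the equations of motion that follow from them.

Sec.~\ref{Problem} states our assumptions. Sec.~\ref{Laws} obtains exact balance laws and evaluates the external force and torque. The self-field is estimated in Sec.~\ref{Field}, and the equations of motion are derived in Sec.~\ref{Forces}. Sec.~\ref{Special} recovers the Landau-Lifshitz equation and shows that our bounds are sharp, using solutions constructed in the appendix.

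We use Gaussian units with $c=1$ and signature $-2$. An inertial frame with time $t$ is fixed, and $|\cdot|$ denotes the Euclidean norm of components. We write $(X\wedge Y)^{ab}=X^aY^b-X^bY^a$ and $(FX)^a=F^{ab}X_b$. Constants implied by $\lesssim$ and $O(\cdot)$ depend only on the number $C_0$ introduced below, and $\ep$ is taken to be sufficiently small. A function of time is $O_1(\ep^j)$ if the integral of its magnitude is $O(\ep^j)$.

\section{The Problem of Motion}
\label{Problem}

The body has stress-energy tensor $T^{ab}$ and conserved current $J^a$. It moves in a smooth external field $F^{ab}$, which satisfies $\partial_{[a}F_{bc]}=0$ and is bounded by $C_0$ along with its first two derivatives. The self-field $\cF^{ab}$ is the retarded Maxwell field with $\partial_a\cF^{ab}=4\pi J^b$. The matter obeys
\begin{equation}
\partial_bT^{ab}=(F^{ab}+\cF^{ab})J_b . \label{matter}
\end{equation}
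Adding the Maxwell stress-energy tensor of $\cF$ to $T$ gives a tensor $\Theta$ with
\begin{equation}
\partial_b\Theta^{ab}=F^{ab}J_b . \label{cons}
\end{equation}

Let $y(s)$ be a smooth timelike curve with proper time $s$, velocity $u$ and acceleration $a$. Its future light cones $C_s$ define retarded coordinates
\begin{equation}
x=y(s)+X,\qquad X=rk,\qquad k=u+\nu ,
\end{equation}
where $\nu$ is a unit spatial vector in the frame of $u$. Then $\partial_as=k_a$ and $\partial_bX^a=\delta^a_b-u^ak_b$. The volume element is $\dd s\,\dd V$, with $\dd V=r^2\dd r\,\dd\Omega$. The Bondi momentum, angular momentum and mass are
\begin{equation}
P=\int_{C_s}\Theta k\,\dd V,\qquad \cS=\int_{C_s}X\wedge\Theta k\,\dd V,\qquad M=(P\cdot P)^{1/2}.
\end{equation}

Let $s_j$ be the value of $s$ at which $y$ reaches $t=j$. We assume the following.
\begin{enumerate}
\item[(i)] $T$ and $J$ are smooth, and $T$ satisfies the dominant energy condition.
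\item[(ii)] At each $t$, both vanish at distances greater than $\ep$ from a curve $y$ with $u^0\le C_0$ and $|a|\le C_0/\ep$.
\item[(iii)] $P^0(s_0)\le C_0\ep$ and $M(s_1)\ge\ep/C_0$.
\item[(iv)] $M(s_4)\ge M(s_1)-C_0\ep^2$.
\end{enumerate}
Equation (\ref{matter}) is needed only in the region $\mathcal U$ between $C_{s_0}$ and $C_{s_5}$. The motion will be found for $2\le t\le3$. Any other fixed increasing sequence of times would do as well.

The bound on $a$ costs nothing, since it can be arranged by smoothing $y$ on the scale $\ep$. We will see that (iv) is equivalent to the radiated energy being $O(\ep^2)$, which is the order of the Larmor loss. No uniform bound is placed on $J$ or on any derivative of $J$ or $T$.

\section{Laws of Motion}
\label{Laws}

\subsection{Balance laws}

Let $E$ and $B$ be the electric and magnetic parts of $\cF$ in the frame of $u(s)$. Denote their radial components by $E_\nu$ and $B_\nu$. For transverse vectors, write $\star=\nu\times$, and set $\alpha=E_\perp+\star B_\perp$. Then
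\begin{equation}
\cF k=E_\nu k+\alpha . \label{Fk}
\end{equation}
The field's contribution to $\Theta$ satisfies
\begin{equation}
8\pi\,u\cdot\Theta_{\rm em}k=E_\nu^2+B_\nu^2+|\alpha|^2,\qquad
4\pi\,k\wedge\Theta_{\rm em}k=k\wedge\big(E_\nu\alpha-B_\nu\star\alpha-|\alpha|^2\nu\big), \label{null}
\end{equation}
where lengths of transverse vectors are measured in the frame of $u$. Retarded fields of smooth bounded sources have expansions in $1/r$ which can be differentiated term by term. Their leading terms have the standard peeling form \cite{Penrose}
\begin{equation}
E_\perp\simeq\beta/r,\qquad E_\nu\simeq\rho/r^2,\qquad B_\nu\simeq\sigma/r^2,\qquad \alpha\simeq\alpha_0/r^3 . \label{peel}
\end{equation}
In particular, $P$ and $\cS$ are finite.

Put $a_\nu=-a\cdot k$, so that $\partial_br=u_b-(1+ra_\nu)k_b$. For a vector field $V$ that is bounded near $y$, the divergence theorem gives
\begin{equation}
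\int_{C_s}\partial_bV^b\,\dd V=\dds\int_{C_s}V\cdot k\,\dd V+\lim_{r\to\infty}\oint V^b\partial_br\;r^2\dd\Omega . \label{div}
\end{equation}
Applying this to $\Theta$ and $X\wedge\Theta$ yields the exact laws
\begin{equation}
\dot P=\int_{C_s}FJ\,\dd V-R,\qquad
\dot\cS=P\wedge u+\int_{C_s}X\wedge FJ\,\dd V-L . \label{balance}
\end{equation}
By (\ref{null}) and (\ref{peel}), only $\Theta u$ contributes at infinity. Its energy density and Poynting vector give
\begin{equation}
R=\frac1{4\pi}\oint|\beta|^2k\,\dd\Omega,\qquad
L=-\frac1{4\pi}\oint k\wedge(\rho\beta+\sigma\star\beta)\,\dd\Omega . \label{flux}
\end{equation}

\subsection{Energy bounds}

Call a surface admissible if it is a plane of constant $t$, or a future light cone with vertex within a fixed multiple of $\ep$ from $y$. Let $\mathcal E$ be the supremum of the energy flux of $\Theta$ through the parts of these surfaces in $\mathcal U$. It is finite by (\ref{cons}) and (i).

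Choose a cutoff $\chi$ which equals one within $2\ep$ of $y$ and vanishes beyond $3\ep$. By (ii), we may take $|\partial^j\chi|\lesssim\ep^{-j}$ for $j\le2$. For any $\phi_b$,
\begin{equation}
4\pi J^b\phi_b=\partial_a(\chi\cF^{ab}\phi_b)-\cF^{ab}\partial_a(\chi\phi_b). \label{parts}
\end{equation}
Take $\phi_b=F^c{}_b$, and integrate over a subregion $U\subset\mathcal U$ bounded by admissible surfaces. Each boundary meets the support of $\chi$ in a volume $O(\ep^3)$. The boundary terms contain only the contraction of $\cF$ with the normal. By (\ref{Fk}) and (\ref{null}), its square is bounded by the energy flux even on a cone. If the body spends a time $\Delta t$ in $U$, the Cauchy-Schwarz inequality gives
\begin{equation}
\Big|\int_UFJ\,\dd^4x\Big|\lesssim(\ep\mathcal E)^{1/2}(\Delta t+\ep). \label{work}
\end{equation}

Now let $U$ be the part of $\mathcal U$ to the past of both a given admissible surface and an arbitrarily late plane. Energy enters only through $C_{s_0}$, and the other boundary fluxes are nonnegative. Hence $\mathcal E\le P^0(s_0)+O\big((\ep\mathcal E)^{1/2}\big)$, and
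\begin{equation}
\mathcal E\lesssim\ep . \label{energy}
\end{equation}
It follows from (\ref{balance}) that the radiated energy $W=\int_{s_1}^{s_4}R^0\dd s$ is also $O(\ep)$. From now on, $s$ lies in $[s_1,s_4]$.

\subsection{External forces}

Suppose that $|\phi|\lesssim r^j$ and $|\partial\phi|\lesssim r^{j-1}$ near the body, with $j=1$ or $2$. Integrate (\ref{parts}) over $C_s$ and use (\ref{div}). The first term is controlled by the energy on the cone, and the second by the energy on planes. Thus
\begin{equation}
\int_{C_s}J\cdot\phi\,\dd V=\dds O(\ep^{j+2})+O_1(\ep^{j+1}). \label{moment}
\end{equation}
If $\phi=gk$ for a scalar $g$, the total derivative in (\ref{parts}) integrates to zero, since $\cF^{ab}k_ak_b=0$. As $k$ is a gradient, what remains involves only $\cF^{ab}k_b\partial_a(\chi g)$. Choosing $g=1$, $X^a$ and $X^aX^b$ shows that
\begin{equation}
q=O(\ep),\qquad d^a:=\int_{C_s}X^aJ\cdot k\,\dd V=O(\ep^2),\qquad \int_{C_s}X^aX^bJ\cdot k\,\dd V=O(\ep^3).
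\end{equation}

The dipole moment about $y$ is, by (\ref{moment}),
\begin{equation}
\frac12\Big(\int_{C_s}X\wedge J\,\dd V+d\wedge u\Big)=\tilde\mu+\dds O(\ep^3), \label{dipole}
\end{equation}
with $\tilde\mu$ antisymmetric and $O_1(\ep^2)$. Applying (\ref{div}) to $X^aJ$ and $X^aX^bJ$, and using charge conservation,
\begin{equation}
\int_{C_s}J^a\dd V=qu^a+\dot d^a,\qquad
\int_{C_s}X^aJ^b\dd V=\tilde\mu^{ab}+u^ad^b+\dds O(\ep^3). \label{low}
\end{equation}

Now expand $F(x)$ about $y(s)$ in (\ref{balance}), to first order in the force and to zeroth order in the torque. The remainders are covered by (\ref{moment}) with $j=2$. Define
\begin{equation}
N[\mu]^{ab}=\mu^a{}_cF^{bc}-\mu^b{}_cF^{ac}.
\end{equation}
Using (\ref{low}) and $\partial_{[a}F_{bc]}=0$, the force and torque become
\begin{equation}
qF^{ab}u_b+\dds(F^{ab}d_b)+\tfrac12\tilde\mu^{bc}\partial^aF_{bc}
\qquad\text{and}\qquad N[\tilde\mu]+u\wedge Fd ,
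\end{equation}
each up to $\dds O(\ep^3)+O_1(\ep^3)$. The total derivatives can be absorbed into the momenta. There are therefore $\tilde p=P-Fd+O(\ep^3)$ and $\tilde S=\cS+O(\ep^3)$ such that
\begin{align}
\dot{\tilde p}^a&=qF^{ab}u_b+\tfrac12\tilde\mu^{bc}\partial^aF_{bc}-R^a+O_1(\ep^3), \label{pt}\\
\dot{\tilde S}&=\tilde p\wedge u+N[\tilde\mu]-L+O_1(\ep^3). \label{St}
\end{align}
The shift by $Fd$ is the dipole part of Dixon's electromagnetic correction to the momentum \cite{Dixon}.

\section{The Field}
\label{Field}

\subsection{Quantitative peeling}

We need bounds on the coefficients in (\ref{peel}) which do not involve derivatives of $J$. Let $f$ be $\cF$ minus the Li\'enard-Wiechert field of a point charge $q$ on $y$. The latter has
\begin{equation}
E_\nu=q/r^2,\qquad B_\nu=0,\qquad\alpha=0,\qquad\beta=-qa_\perp .
\end{equation}
The coefficients for $f$ are thus $\beta'=\beta+qa_\perp$, $\rho'=\rho-q$, $\sigma$ and $\alpha_0$. Where $\partial\chi\ne0$, the point field is $O(1/\ep)$. So by (\ref{energy}),
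\begin{equation}
\int_{\mathcal B\cap\{\partial\chi\ne0\}}|f|^2\,\dd^4x\lesssim\ep^2 \label{local}
\end{equation}
for every four-dimensional ball $\mathcal B$ of radius $O(\ep)$ centered at a point $y(s)$.

The source $(j^0,\mathbf j)$ of $f$ has zero charge. At each time, $j^0=-\nabla\cdot\mathbf\Pi$ for some distribution $\mathbf\Pi$ supported within $\ep$ of $y$. The current $(\eta j^0,\eta\mathbf j+\dot\eta\mathbf\Pi)$ is conserved for any $\eta(t)$. We can use this to switch the source off in the distant past without changing $f$ in $\mathcal U$, and so assume that $f$ vanishes at early times.

For a fixed point $b$, let $Z=x-b$ and
\begin{equation}
G=fZ,\qquad H=Z\wedge G+\tfrac12(Z\cdot Z)f .
\end{equation}
Outside the body, Maxwell's equations imply that $\Box G=0$, and that
\begin{equation}
\Box(Z\wedge G)=-2(Z\cdot\partial+2)f,\qquad \Box\big[(Z\cdot Z)f\big]=4(Z\cdot\partial+2)f .
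\end{equation}
So $\Box H=0$ as well. This is an instance of spin lowering \cite{Penrose}. If $b=y(s)$, then on $C_s$
\begin{equation}
G=r\big[(E_\nu-q/r^2)k+\alpha\big],\qquad H=r^2k\wedge\alpha . \label{GH}
\end{equation}
The analog of $G$ built from the dual of $f$ gives $B_\nu$ in the same way.

Let $w$ be an interval of $s$ with length $\ep$, and let $y_0$ be a point on that part of the curve. Both $G$ and $H$ are polynomials in $b$. For $s\in w$, their values at $b=y(s)$ are thus linear combinations, with bounded coefficients, of their values at finitely many fixed points within $O(\ep)$ of $y_0$. Let $\Phi$ be a component of $G$ or $H$ for one of these points, and let $j=1$ or $2$ be its degree in $Z$. Then $(1-\chi)\Phi$ is the retarded solution of
\begin{equation}
\Box\big[(1-\chi)\Phi\big]=\partial_ag^a+h,\qquad g^a=-2\Phi\,\partial^a\chi,\qquad h=\Phi\,\Box\chi .
\end{equation}

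Since $y$ is uniformly timelike, the past light cone of a point with $s\in w$ meets the support of $\chi$ only within $O(\ep)$ of $y_0$. By Huygens' principle, we can restrict $g$ and $h$ to a ball $\mathcal B$ of that size without changing the solution at such points. Call the resulting retarded solution $\Phi_{\mathcal B}$. In Fourier space, the propagator is $\sin(|\kappa|t)/|\kappa|$. Plancherel's theorem, with Hardy's inequality for the term in $h$, bounds its spatial $L^2$ norm by
\begin{equation}
\|\Phi_{\mathcal B}(t)\|\lesssim\int\dd t'\,\big(\|g(t')\|+\ep\|h(t')\|\big).
\end{equation}
On $\mathcal B$, we have $|g|+\ep|h|\lesssim\ep^{j-1}|f|$. The integral lasts a time $O(\ep)$, so (\ref{local}) gives $\|\Phi_{\mathcal B}(t)\|^2\lesssim\ep^{2j+1}$.

For $\lambda$ larger than a fixed multiple of $\ep$, the set where $s\in w$ and $\lambda\le r\le2\lambda$ has $\chi=0$ and extends over a time $O(\lambda)$. Therefore
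\begin{equation}
\frac1\lambda\int_w\dd s\int_\lambda^{2\lambda}\dd r\oint r^2|\Phi|^2\dd\Omega\lesssim\ep^{2j+1}. \label{shell}
\end{equation}
Letting $\lambda\to\infty$ and using (\ref{GH}),
\begin{equation}
\int_w\dd s\oint(\rho^2+\sigma^2)\,\dd\Omega\lesssim\ep^3,\qquad
\int_w\dd s\oint|\alpha_0|^2\dd\Omega\lesssim\ep^5 . \label{scri}
\end{equation}
We can also multiply (\ref{shell}) by $1/\lambda$ and sum over dyadic $\lambda$. Using (\ref{energy}) for $r\lesssim\ep$, this gives
\begin{equation}
\int_w\dd s\int_{C_s}r^2|\alpha|^2\dd V\lesssim\ep^4 . \label{weighted}
\end{equation}

\subsection{Angular momentum}

The matter contributes $O(\ep^2)$ to $\cS$, by (i), (ii) and (\ref{energy}). By (\ref{null}), the field contributes at most a constant times $(\mathcal E\int r^2|\alpha|^2\dd V)^{1/2}$. Equation (\ref{weighted}) then shows that
\begin{equation}
\int_w|\cS|\,\dd s\lesssim\ep^3 . \label{Savg}
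\end{equation}
Similarly, (\ref{flux}) and (\ref{scri}) give
\begin{equation}
\int_w|L|\,\dd s\lesssim\ep^2,\qquad \int_{s_1}^{s_4}|L|\,\dd s\lesssim\ep W^{1/2}. \label{Lbound}
\end{equation}
Each $w$ contains a point where $|\cS|\lesssim\ep^2$, and (\ref{St}) shows that $\tilde S$ changes by $O(\ep^2)$ across $w$. So $\cS$ and $\tilde S$ are uniformly $O(\ep^2)$.

\subsection{Internally generated radiation}
\label{Internal}

A better bound on $\rho'$ and $\sigma$ is available on any fixed interval where $a=O(1)$ and $\int\dd s\oint|\beta'|^2\dd\Omega\lesssim\ep^2$. We assume both conditions in this subsection, and verify them later.

Label the rays of every cone by their directions $\theta^A$ in the inertial frame. The spheres seen by different $u(s)$ are conformally related. The operator $\star$ and the $L^2$ inner product $\langle\cdot,\cdot\rangle$ on 1-forms are therefore independent of $s$. Since $\partial_sx=u+ra_\nu k$, the coordinate components of the field are
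\begin{equation}
\cF_{sr}=E_\nu,\quad \cF_{rA}=r\alpha_A,\quad \cF_{sA}=rE_A+r^2a_\nu\alpha_A,\quad
\tfrac12\cF_{AB}\,\dd\theta^A\wedge\dd\theta^B=-r^2B_\nu\dd\Omega .
\end{equation}
Outside the body, $\cF$ and its dual are closed. Duality sends $(E,B,\alpha)$ to $(B,-E,-\star\alpha)$. Adding the $srA$ equation for $\cF$ to $\star$ of the dual equation gives
\begin{equation}
2\partial_s(r\alpha)-\partial_r\big(r\alpha+2r^2a_\nu\alpha\big)+\dd E_\nu+\star\dd B_\nu=0 ,
\end{equation}
where $\dd$ acts on the sphere. Take the $r^{-2}$ term here and the leading terms of the two $sAB$ equations. After subtracting the point field, we obtain the asymptotic Maxwell equations \cite{NP}
\begin{equation}
2(\partial_s+a_\nu)\alpha_0=-\dd\rho'-\star\dd\sigma,\qquad
\partial_s(\rho'\dd\Omega)=\dd\star\beta',\qquad \partial_s(\sigma\,\dd\Omega)=-\dd\beta' . \label{NP}
\end{equation}

By Gauss' law, $\rho'$ and $\sigma$ have zero mean. There is then a unique 1-form $\psi$ on the sphere with $\dd\star\psi=\rho'\dd\Omega$ and $\dd\psi=-\sigma\,\dd\Omega$. It satisfies $\langle\psi,\psi\rangle\lesssim\oint(\rho'^2+\sigma^2)\dd\Omega$. By uniqueness and (\ref{NP}),
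\begin{equation}
\beta'=\partial_s\psi . \label{psi}
\end{equation}
Let $\bar\psi$ be the exact part of $\psi$ minus its coexact part. The map $\psi\mapsto\bar\psi$ is an isometry and commutes with $\partial_s$. Pairing the first equation in (\ref{NP}) with $\bar\psi$ gives
\begin{equation}
\oint(\rho'^2+\sigma^2)\,\dd\Omega=2\big\langle(\partial_s+a_\nu)\alpha_0,\bar\psi\big\rangle .
\end{equation}

Multiply this by $\zeta(s)^2$, where $\zeta$ is a fixed cutoff supported in the interval, and integrate by parts in $s$. Denote the integral of the left side by $Y^2$. With norms now taken over both $s$ and angles,
\begin{equation}
Y^2\lesssim\|\alpha_0\|\big(\|\beta'\|+Y\big).
\end{equation}
Summing (\ref{scri}) over $O(1/\ep)$ intervals gives $\|\alpha_0\|\lesssim\ep^2$. Since $\|\beta'\|\lesssim\ep$, it follows that on any fixed interior subinterval
\begin{equation}
\|\rho'\|+\|\sigma\|+\|\psi\|\lesssim\ep^{3/2}. \label{key}
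\end{equation}
Internal radiation may therefore be as strong as the Larmor radiation, but only by oscillating rapidly. This is why the two barely interfere.

\section{Self-Forces}
\label{Forces}

\subsection{Leading-order motion}

Contract (\ref{pt}) with $\tilde p$, and note that $q\,\tilde p\cdot Fu=\tfrac12qF_{ab}(\tilde p\wedge u)^{ab}$. Equation (\ref{St}) expresses $\tilde p\wedge u$ in terms of $\dot{\tilde S}$. Integrate by parts, and use $\tilde S=O(\ep^2)$, $\tilde p=P+O(\ep^2)$ and (\ref{Lbound}). For any $s'<s''$, the result is
\begin{equation}
M^2(s'')-M^2(s')+2\int_{s'}^{s''}P\cdot R\,\dd s=O\big(\ep^3+\ep^2W^{1/2}\big). \label{mass0}
\end{equation}

Both $P$ and $R$ are future-directed and causal, so $P\cdot R\ge0$. With $W\lesssim\ep$, this gives $M^2(s)\ge M^2(s_4)-O(\ep^{5/2})$. Assumptions (iii) and (iv) then imply that $M\gtrsim\ep$ throughout. As $P^0\lesssim\ep$, it follows that $P\cdot R\gtrsim\ep R^0$. Applying (\ref{mass0}) to the whole interval now gives $\ep W\lesssim\ep^3+\ep^2W^{1/2}$. Hence
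\begin{equation}
W\lesssim\ep^2,\qquad M=m_0+O(\ep^2),\qquad m_0:=M(s_1). \label{W}
\end{equation}
Conversely, (\ref{mass0}) shows that (i)--(iii) and $W\lesssim\ep^2$ imply (iv), possibly with a larger constant.

Equations (\ref{pt}) and (\ref{St}) now reduce to $\dot{\tilde p}=qFu+O_1(\ep^2)$ and $\dot{\tilde S}=\tilde p\wedge u+O_1(\ep^2)$. Let $\tilde n$ be the unit vector along $\tilde p$. Set
\begin{equation}
\tilde\delta=\frac{\tilde S\tilde p}{\tilde p\cdot\tilde p}=O(\ep),\qquad
\tilde z=y+\tilde\delta,\qquad
\tilde v=\frac{\tilde p+qF\tilde\delta}{m_0}=\tilde n+O(\ep).
\end{equation}
Differentiating,
\begin{equation}
\dot{\tilde z}=(u\cdot\tilde n)\,\tilde v+O_1(\ep),\qquad
\dot{\tilde v}=(u\cdot\tilde n)\,\frac q{m_0}F(\tilde z)\tilde v+O_1(\ep).
\end{equation}
The factor $u\cdot\tilde n$ is bounded and at least one, so it can be absorbed into the parameter. Let $\gamma$ be the Lorentz orbit, $m_0\ddot\gamma=qF\dot\gamma$, which starts at $y(s_1)$ with velocity $P(s_1)/m_0$. Gronwall's inequality shows that the body stays within $O(\ep)$ of $\gamma$, and that $P=m_0\dot\gamma+O(\ep^2)$ at corresponding points.

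\subsection{Radiation reaction}

We now change the reference curve. Interpolating between $y$ and $\gamma$ over a time of order one gives a curve which agrees with $\gamma$ for $3/2\le t\le7/2$. It satisfies (ii) with $\ep$ multiplied by a constant. Its cones are admissible, so Secs.~\ref{Laws} and \ref{Field} apply to it. From here on, $s$, $u$, $a$, $P$ and so on refer to $\gamma$. Both $a$ and $\dot a$ are $O(1)$.

The new cones lie between the old $C_{s_1}$ and $C_{s_4}$, so the energy radiated between them is $O(\ep^2)$. Each also lies in the future of an old cone whose vertex is $O(\ep)$ away. By (\ref{work}) and (\ref{W}), the momenta on these two cones differ by $O(\ep^2)$. Thus $P=m_0u+O(\ep^2)$. The conditions of Sec.~\ref{Internal} are satisfied, and (\ref{key}) holds on the interval $I$ where $2\le t\le3$.

Substitute $\beta=-qa_\perp+\beta'$ and $\rho=q+\rho'$ into (\ref{flux}). Terms containing $\rho'$ or $\sigma$ are $O_1(\ep^{5/2})$ by (\ref{key}). Using $\oint a_\perp\dd\Omega=\frac{8\pi}3a$, the others give
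\begin{align}
R&=-\tfrac23q^2(a\cdot a)u+K-\frac q{2\pi}\oint(a_\perp^A\beta'_A)\,k\,\dd\Omega ,\\
L&=\tfrac23q^2\,u\wedge a-\frac q{4\pi}\oint k\wedge\beta'\,\dd\Omega+O_1(\ep^{5/2}),
\end{align}
where angular indices are raised with the metric of the unit sphere, and
\begin{equation}
K:=\frac1{4\pi}\oint|\beta'|^2k\,\dd\Omega . \label{K}
\end{equation}
This vector is future-directed and causal (or zero), and is $O_1(\ep^2)$.

The components of the two integrals linear in $\beta'$ have the form $\langle c,\beta'\rangle$, with $c$ and $\partial_sc$ both $O(\ep)$. By (\ref{psi}) and (\ref{key}), they equal $\dot g+O_1(\ep^{5/2})$, where $g=\langle c,\psi\rangle$. In $L^2(I)$, we have $\|g\|\lesssim\ep^{5/2}$ and $\|\dot g\|\lesssim\ep^2$. So $\sup|g|\lesssim\ep^{9/4}$. Absorbing these functions into $\tilde p$ and $\tilde S$ gives momenta $\hat p$ and $\hat S$ which satisfy
\begin{align}
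\dot{\hat p}^a&=qF^{ab}u_b+\tfrac12\tilde\mu^{bc}\partial^aF_{bc}+\tfrac23q^2(a\cdot a)u^a-K^a+O_1(\ep^{5/2}), \label{ph}\\
\dot{\hat S}&=\hat p\wedge u+N[\tilde\mu]-\tfrac23q^2u\wedge a+O_1(\ep^{5/2}). \label{Sh}
\end{align}

\subsection{The center of mass}

Let $\|g\|_*=\sup_I|g|+\int_I|\dot g|\,\dd s$. The norm of a product is at most the product of the norms. Equations (\ref{ph}) and (\ref{Sh}) show that $\|\hat p-m_0u\|_*+\|\hat S\|_*\lesssim\ep^2$. Define
\begin{equation}
\delta=\frac{\hat S\hat p}{\hat p\cdot\hat p}+\lambda u ,
\end{equation}
where $\lambda(s)$ vanishes initially and is chosen so that $u\cdot\dot\delta=0$. Then $\|\delta\|_*\lesssim\ep$. The center of mass, and the momentum and dipole moment about it, are
\begin{equation}
z=\gamma+\delta,\qquad p=\hat p+qF\delta=:mn,\qquad \mu=\tilde\mu-q\,\delta\wedge u ,
\end{equation}
with $n\cdot n=1$. It follows that $n=u+O(\ep)$, $\dot z=n+O_1(\ep)$ and $n\cdot\dot z=1+O_1(\ep^2)$.

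The contraction of $\hat S-\delta\wedge\hat p$ with $p$ is $O(\ep^4)$ in the norm $\|\cdot\|_*$. Projecting this tensor orthogonally to $n$ therefore changes it by $O(\ep^3)$ in that norm. Call the projection $S$. It satisfies Dixon's condition $S^{ab}p_b=0$ exactly. In terms of the Bondi momenta,
\begin{equation}
p\simeq P-F(d-q\delta),\qquad S\simeq\cS-\delta\wedge P , \label{meaning}
\end{equation}
with errors that are $O(\ep^{9/4})$ uniformly and $O(\ep^{5/2})$ in $L^2(I)$.

We now differentiate $p$ and $S$, and expand $qF(z)\dot z$ about $\gamma$. The extra terms linear in $\delta$ convert $\tilde\mu$ into $\mu$, because
\begin{equation}
\delta^bu^c(\partial_cF_{ab}-\partial_bF_{ac})=-\tfrac12(\delta\wedge u)^{bc}\partial_aF_{bc},\qquad
N[\delta\wedge u]=\delta\wedge Fu+F\delta\wedge u .
\end{equation}
All other new terms are $O_1(\ep^3)$. Evaluating $F$ at $z$ from now on, and writing $\bar a=(q/m)Fn$, we arrive at the equations of motion
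\begin{align}
\dot p^a&=qF^{ab}\dot z_b+\tfrac12\mu^{bc}\partial^aF_{bc}+\tfrac23q^2(\bar a\cdot\bar a)n^a-K^a+O_1(\ep^{5/2}), \label{EOMp}\\
\dot S&=p\wedge\dot z+N[\mu]-\tfrac23q^2n\wedge\bar a+O_1(\ep^{5/2}). \label{EOMS}
\end{align}
Contracting the second with $n$, and using $\dot Sn=-S\dot n$ and $\dot n=\bar a+O_1(\ep)$,
\begin{equation}
m\dot z=p+S\bar a+N[\mu]n+\tfrac23q^2\bar a+O_1(\ep^{5/2}). \label{EOMz}
\end{equation}
The $q^2$ terms in (\ref{EOMp}) and (\ref{EOMz}) together make up the reduced-order form of (\ref{LD}).

Finally, contract (\ref{EOMp}) with $n$. Since $q\,n\cdot F\dot z=-m\,\bar a\cdot\dot z$, we can substitute (\ref{EOMz}). The $q^2$ terms cancel, leaving
\begin{equation}
\dot m=\mathcal P-n\cdot K+O_1(\ep^{5/2}),\qquad
\mathcal P:=\tfrac12\mu^{bc}n^a\partial_aF_{bc}-\bar a\cdot N[\mu]n . \label{mdot}
\end{equation}
Here $\mathcal P$ is the rate at which work is done on the dipole. Define the mass defect
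\begin{equation}
\Delta=m_{\rm initial}-m_{\rm final}+\int_I\mathcal P\,\dd s .
\end{equation}
Let $K_\perp$ be the magnitude of the spatial part of $K$ in the frame of $n$. Since $K$ is causal,
\begin{equation}
\int_IK_\perp\,\dd s\le\int_In\cdot K\,\dd s=\Delta+O(\ep^{5/2}). \label{recoil}
\end{equation}

\section{Special Cases}
\label{Special}

\subsection{Particles with negligible spin and dipole moment}

Let $s_*$ be the start of $I$, and define
\begin{equation}
\mathcal D=|S(s_*)|+|m_{\rm initial}-m_{\rm final}|+\sup_{s\in I}\Big|\int_{s_*}^s\mu\,\dd s'\Big|,\qquad \eta=\mathcal D+\ep^{5/2}.
\end{equation}
The dipole moment itself need not be small here, provided that it averages out.

Say that a function is $O_w(\eta)$ if its integrals starting at $s_*$ are uniformly $O(\eta)$. Integration by parts shows that this property survives multiplication by functions with $\|\cdot\|_*=O(1)$. These include $n$, $\bar a$, $m/\ep$, $F(z)$ and $\partial F(z)$. Every term linear in $\mu$ is therefore $O_w(\eta)$. Then (\ref{recoil}) gives $K=O_1(\eta)$, and (\ref{mdot}) gives $m=m_*+O(\eta)$, where $m_*=m(s_*)$.

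Substituting (\ref{EOMz}) into (\ref{EOMS}) cancels the $q^2$ terms and leaves $\dot S=n\wedge S\bar a+O_w(\eta)$. So $S=O(\eta)$ by Gronwall's inequality. Now set $v=n+\frac23(q^2/m)\bar a$, for which $v\cdot v=1+O(\ep^2)$. Note that
\begin{equation}
\dot{\bar a}=(q/m)\big[(n\cdot\partial F)n+F\bar a\big]+O_1(\ep).
\end{equation}
Equations (\ref{EOMp}) and (\ref{EOMz}) then reduce to
\begin{equation}
\dot z=v,\qquad
\dot v=\frac q{m_*}Fv+\frac{2q^3}{3m_*^2}(v\cdot\partial F)v+\frac{2q^4}{3m_*^3}\big[FFv+(Fv\cdot Fv)v\big], \label{LLeq}
\end{equation}
up to errors $O_w(\eta/\ep)$. This is the Landau-Lifshitz equation. Let $z_{\rm LL}$ be its solution with the same initial position and normalized velocity. Another application of Gronwall's inequality gives
\begin{equation}
\sup_I|z-z_{\rm LL}|\lesssim\mathcal D/\ep+\ep^{3/2}. \label{LLbound}
\end{equation}
Radiation reaction produces displacements of order $\ep$. It is therefore described correctly whenever $\mathcal D=o(\ep^2)$.

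\subsection{Radiating bodies}
\label{Examples}

The appendix shows that any suitably bounded current can be supplied with matter satisfying (i)--(iv). We use this to give three examples.

First take any external field and a Lorentz orbit in it. Multiply the Li\'enard-Wiechert potential of this orbit by $1-\chi$, and define $J$ by Maxwell's equations. The resulting field differs from the point field only near the orbit, so it is retarded. It meets the conditions of the appendix. We may add any current $\partial_a\mathcal M^{ab}$, where $\mathcal M$ is smooth, antisymmetric, supported near the orbit, and obeys $|\partial^j\mathcal M|\lesssim\ep^{-j}$ for $j\le3$. The retarded integral bounds the added field by $O(\ep/(r+\ep))$, so it radiates energy $O(\ep^2)$. On a given cone, it depends only on $\mathcal M$ near the vertex. Cutting $\mathcal M$ off elsewhere, its energy on that cone is at most the total work done by the current, which is $O(\ep^3)$. These bodies vary on the light-crossing time, and lie outside the assumptions of \cite{Harte06,GHW,MF}.

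Next let $F=0$ and $q=0$. Take an outgoing multipole solution with $\beta=\ep\,\mathrm{Re}(b\,e^{-is/\ep})$, where $b$ is a finite sum of vector spherical harmonics. Again multiply its potential by $1-\chi$. The field is $O(1)$ near the body, and
\begin{equation}
\int_IK\,\dd s=\frac{\ep^2}{8\pi}\oint|b|^2k\,\dd\Omega+O(\ep^3).
\end{equation}
Such $b$ are dense in $L^2$, so $|b|^2$ can be concentrated in an arbitrarily small solid angle. The recoil can thus be of the same order as the self-force, and the inequality in (\ref{recoil}) can be arbitrarily close to an equality.

Lastly, do the same with the field of an electric dipole of magnitude $\ep^2$, rotating in a plane at frequency $\omega=\ep^{-1/2}$. The near field is $O(1/\ep)$, and the radiated power is $\frac23\ep^4\omega^4=\frac23\ep^2$. The construction therefore applies. No momentum is radiated, but angular momentum is lost at the rate
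\begin{equation}
\tfrac23\ep^4\omega^3=\tfrac23\ep^{5/2}.
\end{equation}
None of the explicit terms in (\ref{EOMS}) accounts for this. The exponent $5/2$ cannot be raised for momenta which track the Bondi momenta to the same accuracy.

\section{Conclusions}

\subsection{Results}

We have proven the following. \emph{Under assumptions (i)--(iv), the body stays within $O(\ep)$ of a Lorentz orbit. On $I$, it has a center of mass $z$ within $O(\ep)$ of that orbit, and momenta $p$ and $S$ which satisfy (\ref{meaning}) and $S^{ab}p_b=0$. These obey (\ref{EOMp})--(\ref{EOMz}), where $K$ is future-directed and causal and satisfies (\ref{recoil}). All constants are independent of the body's internal structure and of how quickly it changes.}

With $K=0$, these equations have the form found in \cite{GHW} for slowly varying bodies. They hold up to $o(\ep^2)$, in the integrated sense, if and only if $\Delta=o(\ep^2)$. A body which keeps its rest mass, apart from the work done on its dipole moment, thus has no way to escape them. If its spin and mean dipole moment are also negligible, (\ref{LLbound}) shows that it follows the Landau-Lifshitz equation. The restrictions of \cite{Harte06} on self-energy, charge-current coupling and symmetry are not needed, and neither is the slow-motion assumption retained in later work.

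\subsection{Discussion}

We have assumed an energy condition, which \cite{GHW} did not. It was used only to bound the fluxes of $\Theta$ and to make $P$ causal, and those properties could be assumed instead. Our error bounds are also integrated rather than pointwise in time, as is natural when brief bursts of radiation are allowed. The functions $\mu$ and $K$ depend on the material, and are not determined by conservation laws.

The next-order terms of \cite{MF} remain a result about slowly varying bodies. Our last example shows that they do not extend to the present class, since structure-dependent torques can already appear at order $\ep^{5/2}$. We have not treated times which grow as $\ep\to0$, or curved spacetimes. In the latter case, the use of Huygens' principle in Sec.~\ref{Field} would have to be supplemented by estimates for the tail.

\appendix
\section{Matter Sources}

Let $\gamma$ be a Lorentz orbit for a charge $q=O(\ep)$ and mass $m_0=\bar m\ep$, with $\bar m\ge1$. It may be continued with bounded velocity outside the times of interest. Let $J$ be a smooth conserved current of charge $q$, supported within $O(\ep)$ of $\gamma$. Suppose that near $\gamma$,
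\begin{equation}
|\partial^jJ|\lesssim\ep^{-2-j},\qquad|\partial^j\cF|\lesssim\ep^{-1-j},\qquad j=0,1 .
\end{equation}
Suppose also that $\cF$ carries energy $O(\ep)$ through each cone, and radiates energy $O(\ep^2)$ per unit time. The constants must not depend on $\bar m$. We show that for large fixed $\bar m$ and small $\ep$, there is a $T$ satisfying (\ref{matter}) and (i)--(iv), with $\ep$ replaced by a constant multiple of itself.

Use Fermi coordinates about $\gamma$, with orthonormal frame $(e_0,e_i)$ and lapse $\ell=1+a_ix_i$. Choose a smooth radial bump function of unit integral which is positive on the open unit ball and does not increase with radius. Let $\varrho_\Lambda$ be its rescaling to radius $\Lambda\ep$ and integral $m_0$. Let $v_i$ be the compactly supported radial field with $\partial_iv_i=\varrho_1-\varrho_\Lambda$. Define
\begin{equation}
T_0=\varrho_\Lambda e_0e_0+\ell^{-1}\big(a_iv_j+a_jv_i-\delta_{ij}a_lv_l\big)e_ie_j .
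\end{equation}
Since $v$ is curl-free, the divergence of $T_0$ is $\varrho_1a/\ell$. This is also the divergence of the dust $\varrho_1e_0e_0$. For fixed $\Lambda\ge2$, monotonicity gives $|v|\lesssim\ep\varrho_\Lambda$, so the stresses are much smaller than the density.

It remains to find a symmetric $T_1$ whose divergence is $g=(F+\cF)J-\varrho_1a/\ell$. Since $m_0|a|\lesssim\ep$, we have $|\partial^jg|\lesssim\ep^{-3-j}$ for $j\le1$, with constants independent of $\bar m$ and $\Lambda$.

Consider the momentum and angular momentum accumulated by integrating $g$ up to $C_s$. With a suitable choice of initial constants, they equal the solution of (\ref{balance}) that starts from $(m_0u,0)$, minus the momenta of the self-field and of the dust on $C_s$. The derivations of (\ref{pt}), (\ref{St}) and (\ref{Lbound}) need only the assumed bounds on the field. They show that this solution is $(m_0u,0)+O(\ep^2)$. The dust also has momenta $(m_0u,0)+O(\ep^2)$, as is seen by comparing $C_s$ with a Fermi slice. The field has momentum $O(\ep)$, and its angular momentum obeys (\ref{Savg}). The accumulated momentum and angular momentum are therefore $O(\ep)$ and $O(\ep^2)$ somewhere in every interval of length $\ep$. The bound on $g$ extends this to all times, and to any smooth cut of width $O(\ep)$.

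Write $g=\sum_ig_i$ using a partition of unity in $t$ on the scale $\ep$. Choose vector fields $b_i$, supported in balls of radius $\ep$ at the corresponding points of $\gamma$, so that $\int b_i$ and $\int x\wedge b_i$ equal the accumulated momenta up to and including $g_i$. They can be taken to obey the same bounds as $g$. Then $h=g_i+b_{i-1}-b_i$ is supported in a cube of side $O(\ep)$, and $\int h=0=\int x\wedge h$.

Successive one-dimensional integrations give $h^a=\partial_bU^{ab}$, with $U$ supported in the cube. Since $\int U^{[ab]}=0$, the same procedure gives $U^{[ab]}=\partial_cV^{abc}$, with $V$ antisymmetric in $ab$. Following Belinfante \cite{Belinfante}, form
\begin{equation}
U^{(ab)}+\partial_c\big(V^{acb}+V^{bca}\big).
\end{equation}
This tensor is symmetric, has divergence $h^a$, and is $O(\ep^{-2})$. Summing over $i$ gives $T_1$. The $b_i$ cancel except at the ends of the time interval, which we place outside $\mathcal U$.

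The result is $O(\ep^{-2})$ and is supported within $O(\ep)$ of $\gamma$, with constants independent of $\bar m$ and $\Lambda$. Choose $\Lambda$ so that this support lies well inside that of $\varrho_\Lambda$. Then choose $\bar m$ so large that $\varrho_\Lambda$ dominates $T_1$ there. The tensor $T=T_0+T_1$ satisfies (\ref{matter}) and (i)--(iii). Assumption (iv) follows from (\ref{mass0}), since $W\lesssim\ep^2$.

\end{document}
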